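\documentclass[draftcls, onecolumn, 11pt]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Adaptive Cutting-Plane Methods for the Subtour and $b$-Matching
Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cutting-plane method was introduced in 1954 for the subtour relaxation
of the traveling salesman problem, and it has been open whether it can be
made to converge on this relaxation in polynomially many iterations. We
show that if the violated constraints are selected with the help of a
moving average of the previous solutions, the exact optimum is reached in
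$O(n\log n)$ iterations on any $n$-vertex graph with arbitrary real costs,
and that every selection rule needs $\Omega(n)$ iterations in the worst
case. We further obtain polynomial bounds with one constraint per
iteration, both for this relaxation and for minimum-cost $b$-matching.
These results answer a question of Chandrasekaran, V\'egh and Vempala.
\end{abstract}

\section{Introduction}
The cutting-plane method was proposed by Dantzig, Fulkerson and Johnson
\cite{DFJ} for the traveling salesman problem (TSP). It solves a linear
program (LP) with few constraints, adds constraints that the solution
violates, and solves again. Its original application, the subtour LP, whose
value is the Held--Karp bound \cite{HK}, is still handled this way in
practice. This LP can be solved in polynomial time by the ellipsoid method
\cite{GLS} or through a flow formulation, and for metric costs it can be
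approximated in nearly linear time \cite{CQ}, \cite{KWY}. None of these
algorithms, however, works by cutting off the optimum of the current LP.

Much less is known about the cutting-plane method itself. The closest
result is due to Chandrasekaran, V\'egh and Vempala \cite{CVV}, who
implemented it for minimum-cost perfect matching with a black-box LP solver
and $O(n\log n)$ iterations. Their analysis relies on half-integral
intermediate solutions, which they maintain by deleting constraints
according to an auxiliary dual LP. Earlier, Bunch \cite{Bunch} had treated
$b$-matchings by tying the constraints to the pivots of a particular
simplex method. The authors of \cite{CVV} asked for convergence bounds for
other combinatorial polytopes, and named the subtour and $b$-matching
polytopes. To our knowledge, both cases have remained open.

Our starting point is the adaptive LP decoder of Taghavi and Siegel
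\cite{TS}, which owes its efficiency to two properties. First, if all
violated constraints are added, then every iteration adds one of the few
constraints that determine the final solution. This observation also
underlies Clarkson's algorithm \cite{Clarkson}. Second, a point violates at
most one constraint per parity check, so adding all of them is cheap. The
subtour LP has the first property but not the second, since a solution made
of $k$ disjoint cycles violates $2^{k-1}-1$ constraints. We restore the
second property by examining a moving average of the LP solutions, which
stays well connected and therefore has few small cuts. The first property
survives the averaging, with a delay of $O(\log n)$ iterations.

We show that the resulting method solves the subtour LP exactly in
$O(n\log n)$ iterations, whatever the costs are. This is optimal up to the
logarithmic factor. A variant that adds a single constraint per iteration
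is also polynomial, whereas the textbook rule of adding one minimum cut of
the current solution can take $2^{\Omega(n)}$ iterations. The variant
extends to $b$-matchings, provided that the blossom inequalities are
slightly weakened until the last iteration. An iteration bound would mean
little if the selection rule could first solve the LP by other means. Our
rules never see the costs or a dual solution, and they need only minimum
and near-minimum cut computations.

Averaging is not new as a practical device. It is used to stabilize column
generation \cite{Wentges}, and our single-constraint variant is the
\emph{in--out} scheme of Ben-Ameur and Neto \cite{BN}. Bounds on the number
of near-minimum cuts have been used for separation in \cite{CFLP}. Our
contribution is the convergence analysis, the use of weakened blossom
inequalities, and the lower bounds.

Section II describes the subtour LP and fixes the model. Section III
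presents the adaptive method, bounds its number of iterations, and gives
the worst-case examples. Section IV treats the single-constraint variant
and $b$-matchings. Open problems are collected in Section V.

\section{LP Relaxation of the Traveling Salesman Problem}
Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and a cost
vector $c\in\mathbb{R}^E$. For $S\subset V$, let $\delta(S)$ and $E[S]$ be
the sets of edges with exactly one end and with both ends in $S$,
respectively. For $F\subset E$, write $x(F)=\sum_{e\in F}x_e$. We fix a
vertex $v_0$ and name each cut by its side that avoids $v_0$. The
\emph{subtour LP} is
\begin{eqnarray}
\label{subtour}
\textrm{minimize} && c^Tx \nonumber\\
\textrm{subject to} && x\in[0,1]^E,\quad x(\delta(v))=2
\quad \forall\, v\in V,\nonumber\\
&& x(\delta(S))\geq 2\quad \forall\ \emptyset\neq S\subset
V\backslash\{v_0\}.
\end{eqnarray}
Most of our arguments apply to any problem of the form
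\begin{equation}
\label{general}
\textrm{minimize } c^Tx\quad \textrm{subject to } x\in Q,\quad
f_S(x)\geq 1\quad \forall\, S\in\cS,
\end{equation}
where $Q\subset\mathbb{R}^m$ is a polytope, $\cS$ is a finite index set,
and each $f_S$ is affine. In (\ref{subtour}), $Q$ is given by the bounds
and the degree equations, and $f_S(x)=x(\delta(S))/2$. We assume throughout
that the problem is feasible.

For $\cF\subset\cS$, let $P(\cF)$ be the set of points of $Q$ that satisfy
the constraints in $\cF$. Let $x_{\cF}$ be the minimizer of $c^Tx$ over
$P(\cF)$, with ties broken lexicographically, and put $x^*=x_{\cS}$. A
\emph{cutting-plane method} starts with $\cF=\emptyset$. In each
\emph{iteration} it computes $x_{\cF}$, and it stops if this point
satisfies all the constraints, in which case $x_{\cF}=x^*$. Otherwise, it
adds to $\cF$ one or more constraints violated by $x_{\cF}$, and it may
delete others.

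The tie-breaking rule plays the role of the cost perturbation in
\cite{CVV}. The polytopes $P(\cF)$ have finitely many vertices in all.
Hence, for sufficiently small $\eta>0$, the vector
$\tilde c=c+(\eta,\eta^2,\ldots,\eta^m)$ has $x_{\cF}$ as its unique
minimizer over $P(\cF)$, for every $\cF$. We use $\tilde c$ only in the
proofs. Since $x^*\in P(\cF)$, we have
\begin{equation}
\label{cheaper}
\tilde c^Tx_{\cF}<\tilde c^Tx^*\quad\textrm{whenever } x_{\cF}\neq x^*.
\end{equation}

\section{Adaptive Generation of Subtour Constraints}
In this section, we identify two properties of (\ref{subtour}) that stand
in for those of the decoding problem, and we build a cutting-plane method
on them.

\subsection{Properties of the Subtour Constraints}
\begin{definition}
A set $\cB\subset\cS$ is a \emph{basis} if $x_{\cB}=x^*$. We denote by $r$
the smallest size of a basis.
\end{definition}

The following lemma is the argument of \cite[Theorem 2]{TS}, applied to an
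average of solutions instead of a single one.

\begin{lemma}
\label{hit}
Let $\cB$ be a basis, and let $\bar x$ be a convex combination of points
$x_{\cF}$, none of which is $x^*$. Then $\bar x$ violates a constraint in
$\cB$.
\end{lemma}
\begin{IEEEproof}
The point $\bar x$ lies in $Q$, and $\tilde c^T\bar x<\tilde c^Tx^*$ by
(\ref{cheaper}). Since $x^*$ minimizes $\tilde c$ over $P(\cB)$, we have
$\bar x\notin P(\cB)$.
\end{IEEEproof}

For cut constraints, the standard uncrossing argument (see, e.g.,
\cite{CFN}) gives a small basis. Recall that a family of sets is
\emph{laminar} if any two members are nested or disjoint. A laminar family
of nonempty subsets of $V$ has fewer than $2n$ members.

\begin{lemma}
\label{laminar basis}
The subtour LP has a laminar basis. Hence $r<2n$.
\end{lemma}
\begin{IEEEproof}
For $z\in\mathbb{R}_+^{\cS}$, define
\begin{equation}
L(z)=\min_{x\in Q}\Big\{\tilde c^Tx-\sum_{S\in\cS}z_S\,(f_S(x)-1)\Big\}.
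\end{equation}
By LP duality, the maximum of $L$ is $\tilde c^Tx^*$. Fix a value of
$\sum_S z_S$ that is attained by a maximizer. The maximizers with this sum
form a compact set, and among them we choose $z$ to maximize
$\sum_S z_S|S|^2$.

Suppose that two sets $S,T$ in the support of $z$ intersect and are not
nested. Then $S\cap T$ and $S\cup T$ belong to $\cS$. Subtract
$\min(z_S,z_T)$ from $z_S$ and $z_T$, and add it to $z_{S\cap T}$ and
$z_{S\cup T}$. For $x\geq0$, cut values are submodular, so
$f_{S\cap T}+f_{S\cup T}\leq f_S+f_T$ on $Q$, and $L$ does not decrease.
The sum $\sum_S z_S$ is unchanged, while $\sum_S z_S|S|^2$ increases. This
contradicts the choice of $z$, so its support $\cB$ is laminar.

Every $x\in P(\cB)$ satisfies $\tilde c^Tx\geq L(z)=\tilde c^Tx^*$.
Therefore $x_{\cB}=x^*$ by (\ref{cheaper}).
\end{IEEEproof}

We now fix a step size $\lambda\in(0,1)$ and put $\theta=1/(1-\lambda)$. We
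also fix a starting point $y_0\in\mathbb{R}^m$, not necessarily in $Q$,
with $f_S(y_0)\geq\theta$ for all $S$. Let $Y$ be the convex hull of
$Q\cup\{y_0\}$. We require that, for some number $U$,
\begin{equation}
\label{range}
0\leq f_S(y)\leq U\quad \forall\, y\in Y,\ S\in\cS.
\end{equation}

\begin{definition}
A constraint $S$ is \emph{critical} at $y$ if $f_S(y)<\theta$. A point
$y\in Y$ is \emph{nearly feasible} if $f_S(y)\geq1-\lambda$ for all
$S\in\cS$. We denote by $N$ the largest number of constraints that are
critical at a nearly feasible point.
\end{definition}

For the subtour LP we take $\lambda=1/8$, and we let $y_0$ equal $3$ on the
edges of a spanning tree and $0$ elsewhere. Then (\ref{range}) holds with
$U=2n$.

\begin{lemma}
\label{few}
For the subtour LP, $N\leq\binom n2$, and the critical constraints at a
nearly feasible point can be listed in polynomial time.
\end{lemma}
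\begin{IEEEproof}
We use the following theorem of Nagamochi, Nishimura and Ibaraki
\cite{NNI}. If a graph with nonnegative weights has minimum cut weight
$\mu>0$, and $1\leq\alpha<4/3$, then at most $\binom n2$ cuts have weight
less than $\alpha\mu$, and they can be listed in polynomial time. At a
nearly feasible point $\mu\geq7/4$, and a critical cut has weight less than
$16/7\leq(64/49)\mu$. Since $64/49<4/3$, the theorem applies.
\end{IEEEproof}

\subsection{The Adaptive Procedure}
Besides the constraints $\cF$ of the current LP, the procedure keeps a
moving average $y_t$ of the solutions and a pool $\Pi$ of the constraints
that have been critical for it. The pool only tells us where to look. A
constraint enters the LP only when the current solution violates it.

\begin{algorithm}
\label{batch}
\end{algorithm}

\emph{Step 1: Set $\cF=\Pi=\emptyset$ and $t=1$.}

\emph{Step 2: Compute $x_t=x_{\cF}$. If $x_t$ satisfies all the
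constraints, exit. Otherwise, add to $\cF$ any one constraint that it
violates.}

\emph{Step 3: Set $y_t=(1-\lambda)y_{t-1}+\lambda x_t$, and put into $\Pi$
all the constraints that are critical at $y_t$.}

\emph{Step 4: Add to $\cF$ every member of $\Pi$ that $x_t$ violates.
Increase $t$ by one and go to Step 2.}

\medskip

\begin{lemma}
\label{invariant}
Every point $y_t$ in Algorithm \ref{batch} is nearly feasible. Hence the
pool gains at most $N$ constraints per iteration.
\end{lemma}
\begin{IEEEproof}
Clearly $y_t\in Y$. Fix $S$, and let $t_1\geq1$ be the first iteration at
which $S$ is critical, if there is one. Before that, $f_S(y_t)\geq\theta$.
By (\ref{range}), we also have $f_S(y_{t_1})\geq(1-\lambda)\theta=1$.

From then on, $S$ is in the pool. At most one later solution violates $S$,
because Step 4 then puts $S$ into $\cF$ permanently. An iteration with
$f_S(x_t)\geq1$ does not decrease $\min\{f_S(y),1\}$, and the one
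exceptional iteration leaves at least $1-\lambda$ times its value. Thus
$f_S(y_t)\geq1-\lambda$ for all $t$.
\end{IEEEproof}

\subsection{A Bound on the Number of Iterations}
\begin{theorem}
\label{main}
Let $K$ be the smallest positive integer with $\theta^K\geq U/(\theta-1)$.
Algorithm \ref{batch} finds $x^*$ in at most $(2r+1)K$ iterations.
\end{theorem}
\begin{IEEEproof}
Fix a basis $\cB$ of size $r$. Call an iteration \emph{productive} if a
member of $\cB$ enters $\Pi$ or enters $\cF$ during it. Nothing is ever
deleted, so at most $2r$ iterations are productive. It is therefore enough
to show that any $K$ consecutive iterations $t+1,\ldots,t+K$ in which the
algorithm does not exit include a productive one.

Unrolling Step 3 gives
\begin{equation}
\label{unroll}
y_{t+K}=\theta^{-K}y_t+(1-\theta^{-K})\,\bar x,
\end{equation}
where $\bar x$ is a convex combination of $x_{t+1},\ldots,x_{t+K}$. By
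Lemma \ref{hit}, there is an $S\in\cB$ with $f_S(\bar x)<1$. We consider
two cases.

\emph{Case 1 ($S$ is in the pool after iteration $t$):} Since $\bar x$
violates $S$, so does some $x_s$ with $t<s\leq t+K$. Then $S$ is not in
$\cF$ at the start of iteration $s$, and it is in $\cF$ at the end. This
iteration is productive.

\emph{Case 2 ($S$ is not in the pool after iteration $t$):} By
(\ref{range}) and (\ref{unroll}),
\begin{equation}
f_S(y_{t+K})<\theta^{-K}U+1\leq\theta.
\end{equation}
Hence $S$ enters the pool in one of the $K$ iterations, which is then
productive.
\end{IEEEproof}

\begin{remark}
If the solver breaks ties arbitrarily, the conclusion of Lemma \ref{hit}
still holds for averages of solutions with $c^Tx<c^Tx^*$. The same proof
then shows that the \emph{value} of the LP becomes optimal within
$(2r+1)K$ iterations.
\end{remark}

\begin{corollary}
\label{subtour bound}
For arbitrary real costs, Algorithm \ref{batch} solves the subtour LP in
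$O(n\log n)$ iterations, using $O(n^3\log n)$ subtour constraints in all.
The work outside the LP solver is bounded by a polynomial in $n$ alone.
\end{corollary}
\begin{IEEEproof}
We have $r<2n$, $N\leq\binom n2$ and $K=\lceil\log_{8/7}(14n)\rceil$, so the
two counts follow from Theorem \ref{main} and Lemma \ref{invariant}. Each
$x_t$ solves a nonsingular $m\times m$ system with $0/1$ coefficients and
integer right-hand side. By Hadamard's inequality, its entries have a
common denominator of at most $m^{m/2}$. Hence all the $x_t$ and $y_t$ have
bit length polynomial in $n$. Step 2 needs one minimum cut, and Step 3 is
covered by Lemma \ref{few}.
\end{IEEEproof}

\begin{remark}
Lemmas \ref{laminar basis} and \ref{few} use nothing about $Q$ except that
its points are nonnegative. Consider the constraints $x(\delta(S))\geq k$
over any polytope $Q\subset\mathbb{R}_+^E$ on which $x(E)\leq W$. With
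$y_0$ equal to $3k/2$ on a spanning tree, the method takes
$O(n\log(n+W/k))$ iterations. This covers the $k$-edge-connected spanning
subgraph LP, and (\ref{subtour}) with any fixed side constraints. It also
covers the Held--Karp relaxation of the asymmetric TSP, where the degree
equations make each directed cut equal to half of the undirected one.
\end{remark}

\subsection{Worst-Case Examples}
Our first example shows that Corollary \ref{subtour bound} cannot be
improved by more than a logarithmic factor, even by a method that adds
every violated subtour constraint.

\begin{theorem}
\label{linear}
For every $k\geq2$, there is a graph with $4k+1$ vertices and $0/1$ costs
on which every cutting-plane method for (\ref{subtour}) takes at least $k$
iterations.
\end{theorem}
\begin{IEEEproof}
See Appendix I.
\end{IEEEproof}

The second example shows that the choice of constraints matters. Consider
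the rule that adds one minimum cut of the current solution in each
iteration. When the support of the solution is disconnected, it takes the
cut around the component of $v_0$.

\begin{theorem}
\label{exponential}
For every $k\geq2$, there is a graph with $6k$ vertices and integer costs
in $[0,2^k)$ on which this rule takes $2^k$ iterations, although every LP
it solves has a unique optimal solution.
\end{theorem}
\begin{IEEEproof}
See Appendix II.
\end{IEEEproof}

Theorem \ref{exponential} depends on the stated choice among cuts of weight
zero. In particular, it says nothing about the rule that adds the cut
around every component.

\section{Generating One Constraint at a Time}
Algorithm \ref{batch} lists near-minimum cuts and keeps all that it finds.
We now show that an ordinary separation routine is enough for polynomial
convergence, at the price of a larger bound.

\subsection{Finding the Constraint}
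The following procedure is the in--out scheme of \cite{BN} with a fixed
step size. It maintains a point $y$ that satisfies all the constraints in
$\cS$, and it applies the separation routine to a point between $y$ and the
current solution.

\begin{algorithm}
\label{single}
\end{algorithm}

\emph{Step 1: Set $\cF=\emptyset$ and $y=y_0$.}

\emph{Step 2: Compute $x=x_{\cF}$. If $x$ satisfies all the constraints,
exit.}

\emph{Step 3: Set $w=(1-\lambda)y+\lambda x$. If $w$ satisfies all the
constraints in $\cS$, replace $y$ by $w$ and repeat Step 3.}

\emph{Step 4: Add to $\cF$ any one constraint that $w$ violates.
Optionally, delete the members of $\cF$ that are not critical at $y$. Go to
Step 2.}

\medskip

Since $y$ satisfies the constraint chosen in Step 4, $x$ violates it. Hence
Algorithm \ref{single} is a cutting-plane method. We call each replacement
of $y$ a \emph{move}.

\subsection{Complexity Considerations}
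Let $\Delta\geq1$ be such that $f_S(x_{\cF})<1$ implies
$f_S(x_{\cF})\leq1-1/\Delta$, for all $S$ and $\cF$. The proof below treats
the dual multipliers in decreasing order, in the spirit of Tardos's
variable-fixing argument \cite{Tardos}.

\begin{theorem}
\label{one at a time}
Let $K'$ be the smallest positive integer with
$\theta^{K'}\geq rU\Delta/\lambda$. Whatever choices are made in Step 4,
Algorithm \ref{single} finds $x^*$ after at most $rK'$ moves and at most
$(rK'+1)N+1$ iterations.
\end{theorem}
\begin{IEEEproof}
A constraint added in Step 4 satisfies $(1-\lambda)f_S(y)\leq f_S(w)<1$, so
it is critical at $y$. It is not deleted until $y$ changes. Therefore, at
most $N$ constraints are added for each value of $y$, and it remains to
bound the number of moves.

Let $x_\tau$ be the LP solution used in the $\tau$th move, and let $y_\tau$
be the result of this move. Apply LP duality to $P(\cB)$, where $\cB$ is a
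basis of size $r$. We obtain constraints $S_1,\ldots,S_\rho$, with
$\rho\leq r$, and multipliers $z_1\geq\cdots\geq z_\rho>0$ such that
\begin{equation}
\tilde c^Tx-\sum_{i=1}^{\rho}z_i\,g_i(x)\geq\tilde c^Tx^*\quad
\forall\,x\in Q,
\end{equation}
where $g_i=f_{S_i}-1$. Since $x_\tau\neq x^*$, (\ref{cheaper}) gives
\begin{equation}
\label{negative}
\sum_{i=1}^{\rho}z_i\,g_i(x_\tau)<0\quad\textrm{for every move }\tau.
\end{equation}

We show by induction on $j$ that $x_\tau$ satisfies $S_1,\ldots,S_j$
whenever $\tau>jK'$. There is nothing to prove for $j=0$. Assume the claim
for $j-1$, and put $h=\sum_{i\geq j}z_ig_i$. For $\tau>(j-1)K'$, the
induction hypothesis and (\ref{negative}) imply $h(x_\tau)<0$, and hence
$h(y_\tau)\leq(1-\lambda)h(y_{\tau-1})$. Moreover, $h\leq rz_jU$ on $Y$,
and all the $g_i(y_\tau)$ are nonnegative. Thus, for $\tau\geq jK'$,
\begin{equation}
\label{small slack}
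z_j\,g_j(y_\tau)\leq h(y_\tau)\leq\theta^{-K'}rz_jU\leq z_j\lambda/\Delta.
\end{equation}
Now let $\tau>jK'$. Using (\ref{small slack}) for $y_{\tau-1}$, we get
\begin{equation}
0\leq g_j(y_\tau)\leq(1-\lambda)\lambda/\Delta+\lambda\,g_j(x_\tau).
\end{equation}
Hence $g_j(x_\tau)>-1/\Delta$, and the definition of $\Delta$ yields
$g_j(x_\tau)\geq0$. This completes the induction.

For $j=\rho$, the claim and (\ref{negative}) show that there is no move
with $\tau>\rho K'$.
\end{IEEEproof}

\begin{corollary}
For arbitrary real costs, Algorithm \ref{single} solves the subtour LP in
$O(n^3m\log n)$ iterations. If the optional deletions are made, no LP has
more than $\binom n2$ subtour constraints.
\end{corollary}
\begin{IEEEproof}
The denominator bound in the proof of Corollary \ref{subtour bound} allows
$\Delta=2m^{m/2}$, so $K'=O(m\log n)$. Apply Theorem \ref{one at a time}
with Lemmas \ref{laminar basis} and \ref{few}. After the deletions, every
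member of $\cF$ is critical at $y$.
\end{IEEEproof}

\subsection{Application to $b$-Matchings}
Let $b_v$ be a positive integer for each $v\in V$. Write
$b(S)=\sum_{v\in S}b_v$ and $B=b(V)$, and call $S$ \emph{odd} if $b(S)$ is
odd. A \emph{$b$-matching} is a vector $M\in\mathbb{Z}_+^E$ with
$M(\delta(v))\leq b_v$ for all $v$, and it is \emph{perfect} if equality
holds everywhere. We assume that a perfect $b$-matching exists, and we seek
one of minimum cost. Let
\begin{equation}
Q=\{x\in\mathbb{R}_+^E:\ x(\delta(v))=b_v\ \ \forall\,v\in V\},
\end{equation}
and let $\cS$ consist of the odd subsets of $V\backslash\{v_0\}$. Every
perfect $b$-matching satisfies the \emph{blossom inequalities}
$x(\delta(S))\geq1$ for $S\in\cS$.

Exponentially many blossom inequalities can be tight at one feasible point,
so they have no analog of Lemma \ref{few}. We therefore weaken them to
\begin{equation}
\label{weak}
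f_S(x)=x(\delta(S))+\varepsilon|S|(n-|S|)\geq1,\qquad
\varepsilon=\frac{1}{n^3m}.
\end{equation}
Note that $f_S(x)$ is the weight of the cut $S$ in the complete graph on
$V$, after $\varepsilon$ is added to every edge. Hence (\ref{weak}) can be
separated by the minimum odd cut algorithm of Padberg and Rao \cite{PR}.

We take $\lambda=\varepsilon/3$, and we let $y_0$ equal $2$ on every edge
of $G$. Every odd cut contains an edge of $G$, so
$f_S(y_0)\geq2\geq\theta$. Condition (\ref{range}) holds with $U=B+2m+1$.
Like \cite[Theorem 1]{TS}, the next lemma is proved by adding two
constraints.

\begin{lemma}
\label{cross free}
The constraints (\ref{weak}) that are critical at a nearly feasible point
form a laminar family. Hence $N<2n$ and $r<2n$.
\end{lemma}
\begin{IEEEproof}
Suppose that $S$ and $T$ are critical at a nearly feasible point $y$, and
that they intersect and are not nested. Since both avoid $v_0$, the four
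sets $S\cap T$, $S\backslash T$, $T\backslash S$ and
$V\backslash(S\cup T)$ are nonempty. If $S\cap T$ is odd, let
$(S',T')=(S\cap T,S\cup T)$. Otherwise, let
$(S',T')=(S\backslash T,T\backslash S)$. In both cases $S',T'\in\cS$.

Count the edges of the complete graph in the four cuts. In the first case,
$f_S+f_T-f_{S'}-f_{T'}$ is twice the weight between $S\backslash T$ and
$T\backslash S$. In the second case, it is twice the weight between
$S\cap T$ and $V\backslash(S\cup T)$. Each edge has weight at least
$\varepsilon$, so
\begin{equation}
f_S(y)+f_T(y)\geq2(1-\lambda)+2\varepsilon=2(1+2\lambda)\geq2\theta,
\end{equation}
which is a contradiction.

Finally, the constraints that are tight at $x^*$ form a basis, because
removing slack constraints does not change the optimum. They are critical
at $x^*$, so $r\leq N$.
\end{IEEEproof}

Run Algorithm \ref{single} on the constraints (\ref{weak}). Let
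$x^\varepsilon$ be its output, and let $\cL$ be the set of members of the
final $\cF$ that are tight at $x^\varepsilon$. Then make one more
iteration, in which $\cF$ is replaced by the blossom inequalities
\begin{equation}
\label{last}
x(\delta(S))\geq1\quad\forall\,S\in\cL.
\end{equation}
Each of these is violated by $x^\varepsilon$. Thus every inequality added
during the run is valid for all perfect $b$-matchings and cuts off the
current solution. The analysis of the last iteration uses the following
lemma.

\begin{lemma}
\label{rounding}
There is a perfect $b$-matching $M$ whose support is contained in that of
$x^\varepsilon$, and which satisfies $M(\delta(S))=1$ for all $S\in\cL$.
\end{lemma}
\begin{IEEEproof}
See Appendix III.
\end{IEEEproof}

\begin{theorem}
\label{b matching}
For arbitrary real costs, the solution of the last iteration is a
minimum-cost perfect $b$-matching. The total number of iterations is
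$O\big(n^5m(m\log n+\log B)\big)$.
\end{theorem}
\begin{IEEEproof}
The LPs solved by Algorithm \ref{single} have $0/1$ coefficients, and their
right-hand sides are integer multiples of $\varepsilon$. We may therefore
take $\Delta=m^{m/2}/\varepsilon$, which gives
$K'=O(n^3m(m\log n+\log B))$. The bound on the iterations follows from
Theorem \ref{one at a time} and Lemma \ref{cross free}.

Choose $\eta$ so small that $\tilde c$ also represents the tie-breaking in
all the LPs formed from $Q$ and blossom inequalities. Since
$x^\varepsilon$ minimizes $\tilde c$ over the final $P(\cF)$,
complementary slackness gives numbers $\pi_v$, $z_S\geq0$ and $s_e\geq0$
such that, for every edge $e=uv$,
\begin{equation}
\tilde c_e=\pi_u+\pi_v+\sum_{S\in\cL:\,e\in\delta(S)}z_S+s_e,
\end{equation}
with $s_e=0$ whenever $x^\varepsilon_e>0$. Hence every $x\in Q$ that
satisfies (\ref{last}) has
\begin{equation}
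\tilde c^Tx\geq\sum_{v\in V}\pi_vb_v+\sum_{S\in\cL}z_S.
\end{equation}
The $b$-matching $M$ of Lemma \ref{rounding} attains this bound. The
minimizer of $\tilde c$ is unique, so $M$ is the solution of the last
iteration. In particular, $M$ minimizes $c$ over a polytope that contains
every perfect $b$-matching.
\end{IEEEproof}

\section{Conclusion}
We have shown that the cutting-plane method, with a black-box LP solver,
can be made to converge in polynomially many iterations for the subtour LP
and for minimum-cost $b$-matching. Both results come from examining an
average of the LP solutions, at which few constraints are close to being
violated. The intermediate solutions need not have any special structure.

Several questions remain open. For the subtour LP, the optimal number of
iterations with polynomially many constraints lies between $\Omega(n)$ and
$O(n\log n)$. We do not know whether a rule that sees only the current
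solution can be polynomial in both the iterations and the constraints. For
$b$-matchings, we have not removed the weakening (\ref{weak}), and we have
not tried to optimize the bound. In particular, our results do not decide
the convergence of the method that applies the Padberg--Rao algorithm
directly to the current solution, which was the motivating question of
\cite{CVV}.

\appendices
\section{Proof of Theorem \ref{linear}}
\begin{IEEEproof}
The graph consists of $v_0$ and $k$ columns $\{p_j,o_j,q_j,u_j\}$,
$j=1,\ldots,k$. Its edges, with names for their values in a point $x$, are
as follows:
\begin{itemize}
\item $v_0p_1$ and $v_0u_1$;
\item $p_jo_j$, $o_jq_j$, and $q_ju_j$ (value $\gamma_j$), for
$1\leq j\leq k$;
\item $q_jp_{j+1}$ (value $\alpha_j$), $p_jq_{j+1}$ (value $\beta_j$), and
$u_ju_{j+1}$ (value $h_j$), for $1\leq j<k$;
\item $p_ku_k$ (value $\beta_k=h_k$).
\end{itemize}
The edges $q_jp_{j+1}$ have cost $1$, and all others have cost $0$.

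The vertices $v_0$ and $o_j$ have degree two, so their edges have value $1$
throughout $Q$. Put $\alpha_0=h_0=1$ and $\beta_0=\alpha_k=0$. The degree
equations at $p_j$, $q_j$ and $u_j$ read
\begin{equation}
\beta_j=1-\alpha_{j-1},\qquad
\gamma_j=1-\beta_{j-1}-\alpha_j,\qquad
h_j=2-h_{j-1}-\gamma_j.
\end{equation}
By induction, $h_j=\alpha_j+\beta_j$. Hence a point of $Q$ is determined by
$\alpha_1,\ldots,\alpha_{k-1}$. For $1\leq t<k$, let $S_t$ be the union of
columns $t+1,\ldots,k$. Then
\begin{equation}
x(\delta(S_t))=\alpha_t+\beta_t+h_t=2(1+\alpha_t-\alpha_{t-1}),
\end{equation}
so the subtour constraint for $S_t$ states that $\alpha_t\geq\alpha_{t-1}$.

For $1\leq t\leq k$, let $x^{(t)}$ be the point with $\alpha_j=1$ for $j<t$
and $\alpha_j=0$ for $j\geq t$. It is the incidence vector of the cycle
\[
v_0,\ p_1,o_1,q_1,\ \ldots,\ p_t,o_t,q_t,\ u_t,\ldots,u_1,
\]
together with, if $t<k$, the cycle
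\[
q_{t+1},o_{t+1},p_{t+1},\ \ldots,\ q_k,o_k,p_k,\ u_k,\ldots,u_{t+1}.
\]
Thus $x^{(k)}$ is a tour. For $t<k$, the point $x^{(t)}$ violates $S_t$ and
nothing else, because every other cut splits one of the two cycles.

Now suppose that $\cF\subset\{S_1,\ldots,S_{k-1}\}$. Let $t$ be the first
index with $S_t\notin\cF$, or $t=k$ if there is none. Every point of
$P(\cF)$ has $\alpha_1=\cdots=\alpha_{t-1}=1$, and hence cost at least
$t-1$. Equality holds only at $x^{(t)}$, which belongs to $P(\cF)$.
Therefore $x_{\cF}=x^{(t)}$, and the only constraint that can be added is
$S_t$. By induction, $\cF\subset\{S_1,\ldots,S_{i-1}\}$ at the start of
iteration $i\leq k$. The method cannot stop before iteration $k$.
\end{IEEEproof}

\section{Proof of Theorem \ref{exponential}}
\begin{IEEEproof}
Start with the cycle $p_0,q_0,u_0,\ldots,p_{k-1},q_{k-1},u_{k-1}$, and let
$v_0=p_0$. For each $i=0,\ldots,k-1$, add a triangle on new vertices
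$p_i',q_i',u_i'$, and two \emph{links} $p_ip_i'$ and $q_iq_i'$. The link
$p_ip_i'$ has cost $2^i$, and all other edges have cost $0$.

The edges at $u_i$ and $u_i'$ have value $1$ throughout $Q$. The remaining
degree equations state that the two links at position $i$ have a common
value $\xi_i\in[0,1]$, and that $p_iq_i$ and $p_i'q_i'$ have value
$1-\xi_i$. Hence $Q$ is a cube with coordinates $\xi_i$, and the cost is
$\sum_i2^i\xi_i$.

For an integer $0\leq\tau<2^k$ with binary digits $\tau_i$, let
$x^{(\tau)}$ be the point with $\xi_i=\tau_i$. It is a tour if
$\tau=2^k-1$. Otherwise, the vertices outside the component of $v_0$ form
the union $S_\tau$ of the triangles with $\tau_i=0$. The rule then adds
$S_\tau$, whose constraint is
\begin{equation}
\label{counter}
\sum_{i:\,\tau_i=0}\xi_i\geq1.
\end{equation}
It is therefore enough to show that, for $\cF=\{S_\sigma:\sigma<\tau\}$,
the unique optimal solution is $x^{(\tau)}$.

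This point is feasible, because each $\sigma<\tau$ has a digit with
$\sigma_i=0$ and $\tau_i=1$. Its cost is $\tau$. For each $i$ with
$\tau_i=1$, consider the number $\sigma<\tau$ that agrees with $\tau$ above
position $i$, has digit $0$ at position $i$, and has digit $1$ below it.
The constraint for $S_\sigma$ is
\begin{equation}
\label{digit}
\xi_i+\sum_{j>i:\,\tau_j=0}\xi_j\geq1.
\end{equation}
Multiply (\ref{digit}) by $2^i$ and sum over these $i$. A variable $\xi_j$
with $\tau_j=0$ receives a coefficient of at most $2^j-1$. Hence every
point of $P(\cF)$ satisfies
\begin{equation}
\sum_i2^i\xi_i\geq\tau+\sum_{j:\,\tau_j=0}\xi_j.
\end{equation}
A point of cost $\tau$ must thus have $\xi_j=0$ wherever $\tau_j=0$, and
then (\ref{digit}) forces $\xi_i=1$ wherever $\tau_i=1$. The rule therefore
visits $x^{(0)},x^{(1)},\ldots,x^{(2^k-1)}$ in order.
\end{IEEEproof}

\section{Proof of Lemma \ref{rounding}}
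\begin{IEEEproof}
By Edmonds' theorem \cite{Edmonds}, \cite[Chapter 31]{Schrijver}, the
convex hull of all $b$-matchings consists of the vectors $x\geq0$ with
$x(\delta(v))\leq b_v$ for every vertex $v$ and
\begin{equation}
\label{edmonds}
x(E[S])\leq\frac{b(S)-1}{2}\quad\textrm{for every odd } S\subset V.
\end{equation}
On $Q$, we have the identity
\begin{equation}
\label{identity}
x(\delta(S))=b(S)-2x(E[S]).
\end{equation}
Since $B$ is even, the complement of an odd set is odd. Hence
$x^\varepsilon$ satisfies (\ref{weak}) for all odd sets, including those
that contain $v_0$. Put $\sigma=\varepsilon n^2/8$. By (\ref{weak}) and
(\ref{identity}), $x^\varepsilon$ violates no inequality (\ref{edmonds}) by
more than $\sigma$.

Define $x'_e=\max\{x^\varepsilon_e-\sigma,0\}$. For each odd $S$, either
some edge of $E[S]$ is reduced by $\sigma$, or $x'(E[S])=0$. In both cases
$x'$ satisfies (\ref{edmonds}). Consequently, $x'$ is the mean of a random
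$b$-matching $M$, whose support is always contained in that of
$x^\varepsilon$. Consider
\begin{equation}
D=\sum_{v\in V}\big(b_v-M(\delta(v))\big)
+\sum_{S\in\cL}\Big(\frac{b(S)-1}{2}-M(E[S])\Big),
\end{equation}
which is a sum of nonnegative integers.

The first sum has mean at most $2m\sigma$. For $S\in\cL$, tightness in
(\ref{weak}) gives $x^\varepsilon(\delta(S))\leq1$, so that
$x^\varepsilon(E[S])\geq(b(S)-1)/2$ by (\ref{identity}). Hence each term of
the second sum has mean at most $m\sigma$. By Lemma \ref{cross free}, there
are fewer than $2n$ such terms. The mean of $D$ is therefore at most
\begin{equation}
(2n+2)\,m\sigma=\frac{n+1}{4n}<1,
\end{equation}
and some outcome $M$ has $D=0$. This $M$ is perfect, and (\ref{identity})
gives $M(\delta(S))=1$ for every $S\in\cL$.
\end{IEEEproof}

\end{document}
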